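\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Pu}{\mathbb{P}^1}
\newcommand{\Au}{\mathbb{A}^1}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
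\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sn}{\Sigma_n}
\newcommand{\li}{\ell_\infty}
\newcommand{\Mk}{\M^n(r,a,c)}
\newcommand{\Uk}{\U_{\vec k}}
\newcommand{\Vk}{\V_{\vec k}}
\newcommand{\Wk}{\W_{\vec k}}
\newcommand{\Lk}{L_{\vec k}}
\newcommand{\Lb}{\overline{L}_{\vec k}}
\newcommand{\Pk}{P_{\vec k}}
\newcommand{\Gk}{G_{\vec k}}
\newcommand{\Vek}{\mathbb{V}_{\vec k}}
\newcommand{\Wek}{\mathbb{W}_{\vec k}}

\begin{document}

\title[Framed sheaves on Hirzebruch surfaces]{A short construction of the moduli spaces\\ of framed sheaves on Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartocci, Bruzzo and Rava proved that framed torsion-free sheaves on a Hirzebruch surface have smooth fine moduli spaces, which are quotients of spaces of monads. We give a short algebraic proof. The monad is obtained as a mapping cone, and the moduli space is cut out by one equation, after the framing has been transported along a pencil of rational curves.
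\end{abstract}

\maketitle

{\footnotesize
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

Framed sheaves on a rational surface are the algebraic counterpart of instantons, and much of what is known about their moduli spaces comes from presentations by linear data. The model is the projective plane, treated by Donaldson \cite{Do} for vector bundles and by Nakajima \cite{Na} for torsion-free sheaves. For blowups of the plane see King \cite{Ki} and Henni \cite{He}.

Two existence theorems apply to more general surfaces. Under a positivity hypothesis, Nevins \cite{Ne} showed that the moduli functor is represented by a scheme; his construction is local, and does not address separatedness or finite type. Bruzzo and Markushevich \cite{BM} obtained a quasi-projective scheme by combining a boundedness theorem of Lehn with the invariant theory of framed modules \cite{HL1}. Starting from their theorem, Maiorana \cite{Ma} derived linear data from suitable strong exceptional sequences.

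The Hirzebruch surfaces $\Sn$, $n\ge1$, were studied by Bartocci, Bruzzo and Rava \cite{BBR}. They represented every framed sheaf with invariants $\vec k=(n,r,a,c)$ by a monad
\begin{equation}\label{eqMonad}
\Uk\xrightarrow{\ \alpha\ }\Vk\xrightarrow{\ \beta\ }\Wk
\end{equation}
with fixed terms. Their main theorem, restated below as Theorem~\ref{main}, determines when such sheaves exist. It also says that the quotient of the space $\Pk$ of framed monads by a group $\Gk$, in general not reductive, is a smooth variety and a fine moduli space. In their proof the monad comes from two spectral sequences attached to Buchdahl's resolution of the diagonal \cite{Bu}. The construction of the quotient goes through a base change theorem for sheaves of homomorphisms, the closedness of the graph of the action, a complex analytic quotient, a return to the algebraic category, and the theory of special groups. The universal family is then obtained by descent, and its universal property is checked last.

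In this paper we prove the same theorem in the opposite order, which makes all of these steps unnecessary. First, $\Sn$ is a $\Pu$-bundle over $\Pu$, and the diagonal of a $\Pu$-bundle is a divisor. Using this twice exhibits \eqref{eqMonad} as the cone of a map between two-term complexes (Proposition~\ref{propMonad}).

Second, the framing curve $\li$ moves in a pencil of rational curves through a point $o$. A basis of the fibre $\E\otimes k(o)$ spreads along the pencil and trivializes the pullback of $\E$ to any order along $\li$. The sections of a large twist of $\E$ thus have canonical Taylor expansions, in a vector space which \emph{does not depend on $\E$} (Lemma~\ref{lmJet}). It follows in a few lines that the moduli functor is represented by a quasi-projective scheme (Theorem~\ref{thmFine}).

Third, the local existence and the uniqueness of monads say precisely that $\Pk$ is a Zariski locally trivial principal $\Gk$-bundle over this scheme (Theorem~\ref{thmQuot}). Smoothness and the dimension are read off from $\Pk$. In particular no quotient by $\Gk$ has to be constructed.

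The closest antecedent of the second step is \cite{Ne}. The idea of restricting sections to a thickening of the framing curve, and of recovering the sheaf from a Quot scheme over a Grassmannian, is due to Nevins. He must first build a moduli space of bundles on the thickening, as a tower of affine bundles, and he then represents open subfunctors one at a time. The pencil removes this tower and the monads supply uniform bounds, so that we get the whole moduli space at once, separated and of finite type. Trivializing a bundle along the lines through a point is itself a classical device; see \cite[Ch.~I, \S3.2]{OSS} and \cite{At}. Lemma~\ref{lmTriangle} is the simplest case of the results of Beilinson and Orlov \cite{Be,Or}, and the same two-step geometry underlies \cite{Bu}. Lemma~\ref{lmVan} is proved by moving the curve, as in \cite{Ma}, and the treatment of morphisms and deformations of monads is the usual one \cite[Ch.~II, \S4.1]{OSS}. The notation, the space $\Pk$ and the example in Corollary~\ref{corNonempty} are taken from \cite{BBR}. No result of \cite{BBR,BM,HL1,Ma,Ne} is assumed.

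Schemes are of finite type over $\Com$ and may be nonreduced; points are closed and sheaves are coherent. A variety is a reduced separated scheme; as in \cite{BBR}, irreducibility is a separate matter (Remark~\ref{remIrr}). For a smooth connected projective variety $X$ and a scheme $S$, we write $\pr\colon X\times S\to S$ for the projection and $\F_s$ for the restriction of a sheaf $\F$ to the fibre over $s$. Pullbacks from $X$ are not indicated. Besides Riemann--Roch and Serre's theorems, we use the following general facts, in which $\F$ is an $S$-flat sheaf on $X\times S$.
\begin{itemize}
\item[(S1)] If $\G\to\F$ is a morphism and $\G_s\to\F_s$ is injective on the stalk at $x$, then at $(x,s)$ the morphism is injective with $S$-flat cokernel \cite[Thm.~22.5]{Mat}. In particular, by lifting a basis, $\F$ is locally free at $(x,s)$ if $\F_s$ is locally free at $x$.
\item[(S2)] If $\F_s$ has cohomology only in degree $i$, then near $s$ the complex $R\pr_*\F$ is a vector bundle placed in degree $i$, whose formation commutes with base change \cite[III.12]{Ha}.
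\item[(S3)] The Chern character of $\F_s$ is locally constant, and the set of $s$ for which $\F_s$ is torsion-free is open \cite[Prop.~2.3.1]{HL}.
\item[(S4)] For any sheaf on $X\times S$, the functor of its flat quotients with a given Hilbert polynomial is represented by a projective $S$-scheme, Grothendieck's Quot scheme \cite[Thm.~2.2.4]{HL}.
\end{itemize}

\section{Monads}

A \emph{monad} is a complex of vector bundles $\U\xrightarrow{\alpha}\V\xrightarrow{\beta}\W$, in degrees $-1,0,1$, such that $\alpha$ is injective and $\beta$ is surjective as maps of sheaves. In the bounded derived category $D^b$ it is isomorphic to its cohomology $\ker\beta/\im\alpha$. We record three standard lemmas, with $X$ and $S$ as above.

\begin{lemma}\label{lmFlat}
A complex $M$ of vector bundles on $X\times S$, in degrees $-1,0,1$, is a monad with $S$-flat cohomology if and only if every $M_s$ is a monad. In this case the cohomology commutes with base change.
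\end{lemma}
\begin{proof}
If $M$ is a monad with flat cohomology $\F$, the sequences $0\to\ker\beta\to\V\to\W\to0$ and $0\to\U\to\ker\beta\to\F\to0$ remain exact after any base change. Conversely, if every $M_s$ is a monad, $\beta$ is surjective by Nakayama's lemma. Then $\ker\beta$ is a subbundle of $\V$, and (S1) applies to $\U\to\ker\beta$.
\end{proof}

\begin{lemma}\label{lmHom}
Let $\{\mathcal L_i\}$ be line bundles on $X$ such that no $\mathcal L_i^{-1}\otimes\mathcal L_j$ has higher cohomology. Let $S$ be affine, and let $M$, $M'$ be bounded complexes on $X\times S$ whose terms are direct sums of the $\mathcal L_i$. Then, for all $h$,
\[
\Hom_{D^b}(M,M'[h])=H^h\bigl(\Hom^\bullet(M,M')\bigr).
\]
\end{lemma}
\begin{proof}
The left-hand side is the hypercohomology of the complex of sheaves $M^\vee\otimes M'$. Its terms have no higher cohomology, so this is the cohomology of the complex of global sections.
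\end{proof}

\begin{lemma}\label{lmTriangle}
Let $f\colon X\to B$ be a $\Pu$-bundle, $\omega_f$ its relative canonical bundle, and $\xi$ a line bundle on $X$ of degree $1$ on the fibres. Write $f$ also for $f\times\id_S$. Every $K\in D^b(X\times S)$ fits into an exact triangle
\[
\xi^{-1}\otimes f^*Rf_*(K\otimes\xi\otimes\omega_f)\longrightarrow f^*Rf_*K\longrightarrow K\xrightarrow{\ +1\ }.
\]
\end{lemma}
\begin{proof}
The diagonal $\Delta$ is a divisor in $X\times_BX$, and $\Ol(-\Delta)\simeq\xi^{-1}\boxtimes(\xi\otimes\omega_f)$. Indeed, both sides have bidegree $(-1,-1)$ on the fibres over $B$, so they differ by a line bundle from $B$; this is trivial because both restrict to $\omega_f$ on $\Delta$. Now take the product with $S$, tensor the triangle $\Ol(-\Delta)\to\Ol\to\Ol_\Delta$ with the pullback of $K$ from the second factor, and push forward to the first. Flat base change and the projection formula give the result.
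\end{proof}

\section{Statement of the main result}

Fix $n\ge1$ and let $f\colon\Sn\to\Pu$ be the ruling of the $n$-th Hirzebruch surface. Let $F$ be a fibre, $E$ the section with $E^2=-n$, and $H=E+nF$; thus $H^2=n$, $H\cdot F=1$ and $H\cdot E=0$. We abbreviate $\E\otimes\Ol(pH+qF)$ to $\E(p,q)$. With this notation $\omega_{\Sn}=\Ol(-2,n-2)$, $\omega_f=\Ol(-2,n)$, and
\begin{equation}\label{eqPush}
Rf_*\Ol(-1,q)=0,\qquad Rf_*\Ol(0,q)=\Ol(q),\qquad Rf_*\Ol(1,q)=\Ol(q)\oplus\Ol(q+n).
\end{equation}
The \emph{line at infinity} is a chosen smooth rational curve $\li\in|H|$.

Let $r,a,c$ be integers subject to the normalization $0\le a\le r-1$ of \cite{BBR}. Put $\vec k=(n,r,a,c)$ and
\[
k_1=c+\tfrac12na(a-1),\qquad k_2=k_1+na,\qquad k_3=k_1+(n-1)a,\qquad k_4=k_1+r-a.
\]

\begin{defin}
A sheaf $\E$ of rank $r$ on $\Sn$ is \emph{trivial at infinity} if there is an isomorphism $\theta\colon\E|_{\li}\to\Ol_{\li}^{\oplus r}$; such a $\theta$ is a \emph{framing}. We say that $\E$ has \emph{type $\vec k$} if it is torsion-free and trivial at infinity, of rank $r$, with $c_1=aE$ and $c_2=c$. We denote by $\Mk$ the set of pairs $(\E,\theta)$ with $\E$ of type $\vec k$, up to isomorphisms which respect the framings.
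\end{defin}

The Chern character of a sheaf of type $\vec k$ is
\begin{equation}\label{eqCh}
\bigl(r,\ aE,\ -c-\tfrac12na^2\bigr)=\bigl(r,\ aE,\ -k_1-\tfrac12na\bigr).
\end{equation}
When $k_1\ge0$ all the $k_i$ are nonnegative, and the following objects are defined.
\begin{itemize}
\item The vector bundles
\[
\Uk=\Ol(0,-1)^{\oplus k_1},\qquad \Vk=\Ol(1,-1)^{\oplus k_2}\oplus\Ol^{\oplus k_4},\qquad \Wk=\Ol(1,0)^{\oplus k_3}.
\]
The class $\ch\Vk-\ch\Uk-\ch\Wk$ is
\[
\bigl(k_2+k_4-k_1-k_3,\ (k_2-k_3)H+(k_1-k_2)F,\ \tfrac n2(k_2-k_3)-k_2\bigr),
\]
which equals \eqref{eqCh}.
\item The vector spaces $\Vek=\Hom(\Uk,\Vk)\oplus\Hom(\Vk,\Wk)$ and $\Wek=\Hom(\Uk,\Wk)$, and the zero scheme $\Lb$ of the map $\zeta\colon\Vek\to\Wek$, $\zeta(\alpha,\beta)=\beta\alpha$.
\item The locus $\Lk\subseteq\Lb$ where \eqref{eqMonad} is a monad whose cohomology $\E_{\alpha,\beta}$ is torsion-free and trivial at infinity, hence of type $\vec k$. It is open and smooth (Subsection~\ref{ssL}).
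\item The principal $\GL(r)$-bundle $\Pk\to\Lk$ of triples $(\alpha,\beta,\theta)$, where $\theta$ is a framing of $\E_{\alpha,\beta}$ (Subsection~\ref{ssP}).
\item The group $\Gk=\Aut(\Uk)\times\Aut(\Vk)\times\Aut(\Wk)$. An element $g=(\phi,\psi,\chi)$ is an isomorphism from the monad $(\alpha,\beta)$ to the monad $(\psi\alpha\phi^{-1},\chi\beta\psi^{-1})$. If $\Lambda_g$ is the map induced in cohomology, the action on $\Pk$ is
\begin{equation}\label{eqAction}
g\cdot(\alpha,\beta,\theta)=\bigl(\psi\alpha\phi^{-1},\ \chi\beta\psi^{-1},\ \theta\circ\Lambda_g^{-1}|_{\li}\bigr).
\end{equation}
\end{itemize}

\begin{rem}
In \cite{BBR} triviality at infinity is replaced, in the definition of $\Lk$, by two conditions: (c3) $\alpha$ has maximal rank at each point of $\li$; (c4) the map $\Phi\colon H^0(\A|_{\li}(-1))\to H^0(\Wk|_{\li}(-1))$, where $\A=\coker\alpha$, is bijective. The two definitions agree. Condition (c3) means that $\E_{\alpha,\beta}|_{\li}$ is locally free of rank $r$. The group $H^1(\A|_{\li}(-1))$ is a quotient of $H^1(\Vk|_{\li}(-1))=0$, so the locally split sequence $0\to\E_{\alpha,\beta}\to\A\to\Wk\to0$ identifies $\ker\Phi$ and $\coker\Phi$ with $H^0$ and $H^1$ of $\E_{\alpha,\beta}|_{\li}(-1)$. Both vanish exactly when the bundle $\E_{\alpha,\beta}|_{\li}$ is trivial.
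\end{rem}

\begin{thm}[Main Theorem, cf.~{\cite[Thm.~3.4]{BBR}}]\label{main}
One has $\Mk\ne\emptyset$ precisely when
\[
c+\tfrac12na(a-1)\ge0 .
\]
Under this condition the geometric quotient $\Pk/\Gk$ exists, and its set of points is $\Mk$. It is a smooth quasi-projective variety of pure dimension $2rc+(r-1)na^2$, and it is a fine moduli space for framed sheaves of type $\vec k$.
\end{thm}

Fineness will be proved for families over arbitrary schemes, and so in particular over the reduced ones considered in \cite{BBR}.

\section{Families of framed sheaves}

In this section we represent families by monads and deduce that $\Pk$ is smooth.

\begin{defin}
A \emph{family of type $\vec k$} over a scheme $S$ is an $S$-flat sheaf $\F$ on $\Sn\times S$ such that every $\F_s$ has type $\vec k$. A \emph{framed family} is such an $\F$ together with an isomorphism $\Theta\colon\F|_{\li\times S}\to\Ol^{\oplus r}_{\li\times S}$. Isomorphisms of framed families are required to respect $\Theta$.
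\end{defin}

\begin{prop}\label{propMonad}
Let $\F$ be a family of type $\vec k$ over a nonempty scheme $S$. Then $k_1\ge0$ and, locally on $S$, the sheaf $\F$ is the cohomology of a monad $\Uk\to\Vk\to\Wk$ on $\Sn\times S$.
\end{prop}

The proof requires two lemmas. Fix a point $o\in\li$.

\begin{lemma}\label{lmLine}
Let $T$ be a scheme and $\G$ a vector bundle on $\li\times T$. The set of $t\in T$ for which $\G_t$ is trivial is open. If it is the whole of $T$, every trivialization of $\G|_{\{o\}\times T}$ extends uniquely to a trivialization of $\G$.
\end{lemma}
\begin{proof}
If $\G_t$ is trivial then $H^1(\G_t)=0$, so by (S2) a basis of $H^0(\G_t)$ lifts to sections over $\li\times T'$, for some neighbourhood $T'$ of $t$. As $\li$ is proper, these sections trivialize $\G|_{\li\times T'}$ once $T'$ is small enough. This proves openness. Every regular function on $\li\times T'$ comes from $T'$, so over such a $T'$ the required extension exists and is unique. By uniqueness the local extensions glue.
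\end{proof}

A sheaf on $\Sn$ which is trivial at infinity is locally free near $\li$, since the dimension of its fibres along $\li$ equals its rank. By (S1), a flat family having it as the member over $s$ is locally free near $\li\times S'$, for a neighbourhood $S'$ of $s$. Lemma~\ref{lmLine} and (S3) therefore give the following.

\begin{cor}\label{corOpen}
Being of type $\vec k$ is an open condition in flat families. If $\F$ is a family of type $\vec k$ over $S$, then $\F$ is locally free near $\li\times S$, and its framings correspond bijectively to the trivializations of $\F|_{\{o\}\times S}$.\qed
\end{cor}

We now introduce the pencil. The curve $\li$ is a section of $f$ disjoint from $E$, so we may identify $\Sn\setminus E$ with the total space of $\Ol_{\li}(n)$, with $\li$ as zero section. Choose a section $\sigma$ of $\Ol_{\li}(n)$ which vanishes at $o$ and nowhere else; this is possible because $n\ge1$. Define
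\[
\gamma\colon\li\times\Au\longrightarrow\Sn,\qquad \gamma(x,t)=t\,\sigma(x).
\]
This map has three evident properties:
\begin{itemize}
\item[(P1)] it embeds $\li\times\{t\}$ as a curve $\ell_t\in|H|$, and $\ell_0=\li$;
\item[(P2)] it contracts $\{o\}\times\Au$ to the point $o$;
\item[(P3)] it is an open immersion on $(\li\setminus\{o\})\times\Au$.
\end{itemize}

\begin{lemma}\label{lmVan}
Let $\E$ and $\E'$ be torsion-free sheaves on $\Sn$, of any ranks, both trivial at infinity. Then
\begin{align*}
\Hom(\E',\E(p,q))&=0\qquad\text{if}\quad np+q<0,\\
\Ext^2(\E',\E(p,q))&=0\qquad\text{if}\quad np+q>-n-2.
\end{align*}
\end{lemma}
\begin{proof}
For $t$ in a neighbourhood of $0$ both sheaves are locally free along $\ell_t$ and, by Lemma~\ref{lmLine}, trivial on $\ell_t$. The degree of $\Ol(p,q)$ on $\ell_t$ is $np+q$. If this is negative, a morphism $\E'\to\E(p,q)$ vanishes on all these curves. By (P3) it vanishes on a dense open set, and so it is zero because $\E$ is torsion-free. The second claim follows from the first, since $\Ext^2(\E',\E(p,q))$ is dual to $\Hom(\E,\E'(-2-p,n-2-q))$.
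\end{proof}

Observe also that \emph{Lemma~\ref{lmHom} applies to the four line bundles $\Ol(0,-1)$, $\Ol$, $\Ol(1,-1)$, $\Ol(1,0)$}. Indeed, their ratios have the form $\Ol(p,q)$ with $|p|,|q|\le1$, and these have no higher cohomology by \eqref{eqPush}.

\begin{proof}[Proof of Proposition \ref{propMonad}]
By \eqref{eqCh} and Riemann--Roch,
\[
\chi(\F_s(p,q))=r(p+1)\bigl(q+1+\tfrac12np\bigr)+a(q+1-n)-k_1 .
\]
For
\[
(p,q)=(-2,n-1),\quad(-1,-1),\quad(-1,0),\quad(-2,n)
\]
this equals $-k_1$, $-k_2$, $-k_3$, $-k_4$ respectively. In each case $np+q$ is $-n$ or $-n-1$, so Lemma~\ref{lmVan} with $\E'=\Ol$ shows that $\F_s(p,q)$ has cohomology only in degree $1$. Hence $k_i\ge0$. By (S2), after shrinking $S$ around any given point, we may assume that $S$ is affine and that the four complexes $R\pr_*\F(p,q)$ are $\Ol_S^{\oplus k_i}[-1]$, $i=1,\dots,4$.

Apply Lemma~\ref{lmTriangle} to the ruling $f$, with $\xi=\Ol(1,0)$ and $K=\F(-1,0)$, and twist by $\xi$. The result is an exact triangle
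\[
f^*K'\xrightarrow{\ v\ }(f^*K'')(1,0)\longrightarrow\F\xrightarrow{\ +1\ },\qquad K'=Rf_*\F(-2,n),\quad K''=Rf_*\F(-1,0).
\]
Next apply the same lemma to $\Pu\to\Spec\Com$, with $\xi=\Ol(1)$ and $K=K'$ or $K''$. The direct images that occur are the four complexes just computed. We obtain
\[
K'\simeq\bigl[\Ol(-1)^{\oplus k_1}\to\Ol^{\oplus k_4}\bigr],\qquad
K''\simeq\bigl[\Ol(-1)^{\oplus k_2}\to\Ol^{\oplus k_3}\bigr]
\]
on $\Pu\times S$, both in degrees $0$ and $1$. By Lemma~\ref{lmHom}, $v$ is represented by a map of complexes, that is, by a commutative square
\[
\begin{CD}
\Ol(0,-1)^{\oplus k_1} @>>> \Ol^{\oplus k_4}\\
@VVV @VVV\\
\Ol(1,-1)^{\oplus k_2} @>>> \Ol(1,0)^{\oplus k_3}.
\end{CD}
\]
Its cone is a complex $\Uk\to\Vk\to\Wk$ in degrees $-1,0,1$ which is isomorphic to $\F$ in $D^b$. It is therefore a monad with cohomology $\F$.
\end{proof}

\begin{cor}\label{corNonempty}
Sheaves of type $\vec k$ exist if and only if $k_1\ge0$.
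\end{cor}
\begin{proof}
Necessity is part of Proposition~\ref{propMonad}. If $k_1\ge0$, let $Z$ consist of $k_1$ points outside $\li$. The sheaf $\mathcal I_Z\oplus\Ol(E)^{\oplus a}\oplus\Ol^{\oplus(r-a-1)}$ is torsion-free, is trivial at infinity, and has Chern character \eqref{eqCh}.
\end{proof}

From now on $k_1\ge0$.

\subsection{The variety $\Lk$}\label{ssL}
The injectivity of $\alpha$ and the surjectivity of $\beta$ are open conditions on $\Lb$. Where they hold, the tautological complex is a monad with flat cohomology, by Lemma~\ref{lmFlat}. By Corollary~\ref{corOpen}, $\Lk$ is thus an open subscheme of $\Lb$. Again by Lemma~\ref{lmFlat}, a morphism $S\to\Lk$ is the same thing as a monad \eqref{eqMonad} on $\Sn\times S$ whose cohomology is a family of type $\vec k$. Let $\E_L$ be the tautological family over $\Lk$. By Proposition~\ref{propMonad}, every sheaf of type $\vec k$ is a member of it.

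By \eqref{eqPush} there are no nonzero maps $\Vk\to\Uk$, $\Wk\to\Vk$ or $\Wk\to\Uk$. For monads $M$, $M'$ of the form \eqref{eqMonad}, the complex $\Hom^\bullet(M,M')$ therefore lives in degrees $0,1,2$. We use its cohomology in degree $0$ and in degree $2$.

\begin{lemma}\label{lmLift}
Let $S$ be affine and let $M$, $M'$ be monads of the form \eqref{eqMonad} on $\Sn\times S$. Every isomorphism between their cohomologies is induced by exactly one isomorphism $M\to M'$.
\end{lemma}
\begin{proof}
As there are no homotopies, Lemma~\ref{lmHom} says that maps of complexes correspond bijectively to maps between the cohomologies. This bijection respects composition.
\end{proof}

\begin{lemma}\label{lmSmooth}
The scheme $\Lk$ is smooth, of pure dimension $\dim\Gk-r^2+2rc+(r-1)na^2$.
\end{lemma}
\begin{proof}
Let $(\alpha,\beta)\in\Lk$ and $\E=\E_{\alpha,\beta}$. By Lemma~\ref{lmHom}, the groups $\Ext^i(\E,\E)$ are the cohomology of the complex
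\[
\End(\Uk)\oplus\End(\Vk)\oplus\End(\Wk)\longrightarrow\Vek\longrightarrow\Wek .
\]
The second arrow sends $(\dot\alpha,\dot\beta)$ to $\beta\dot\alpha+\dot\beta\alpha$, so it is the differential of $\zeta$ at $(\alpha,\beta)$. It is surjective, since $\Ext^2(\E,\E)=0$ by Lemma~\ref{lmVan}. Hence $\Lk$ is smooth at $(\alpha,\beta)$, of dimension
\[
\dim\Vek-\dim\Wek=\dim\Gk-\chi(\E,\E).
\]
Riemann--Roch gives $\chi(\E,\E)=r^2+2r\ch_2(\E)-c_1(\E)^2=r^2-2rc-(r-1)na^2$.
\end{proof}

\subsection{The variety $\Pk$}\label{ssP}
We define $\Pk\to\Lk$ to be the frame bundle of $\E_L|_{\{o\}\times\Lk}$. By Corollary~\ref{corOpen}, an $S$-point of $\Pk$ is an $S$-point of $\Lk$ together with a framing of the cohomology of the corresponding monad. Formula \eqref{eqAction} makes sense on $S$-points, so it defines an algebraic action of $\Gk$. By Lemma~\ref{lmSmooth}, $\Pk$ is a smooth variety of pure dimension
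\begin{equation}\label{eqDim}
\dim\Pk=\dim\Gk+2rc+(r-1)na^2 .
\end{equation}

\section{The universal family}

In this section we construct the moduli space together with its universal family. The group $\Gk$ plays no part.

\begin{thm}\label{thmFine}
The functor which assigns to a scheme $S$ the set of isomorphism classes of framed families of type $\vec k$ over $S$ is represented by a quasi-projective scheme $\M$.
\end{thm}

The line bundle $\Ol(1,1)$ is ample, and all sheaves of type $\vec k$ occur in the flat family $\E_L$, whose base is of finite type. By Serre's theorems there is thus an $m\ge1$ such that, for every $\E$ of type $\vec k$, the sheaf $\E(m,m)$ is globally generated and has no higher cohomology. Put $N=\chi(\E(m,m))$. For any family $\F$ of type $\vec k$ over $S$, by (S2),
\[
\Gamma(\F):=\pr_*\F(m,m)
\]
is a vector bundle of rank $N$ which commutes with base change. The evaluation map $\pr^*\Gamma(\F)\to\F(m,m)$ is surjective, since it is so on each fibre.

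Put $d=2m+1$ and $D=\Spec\Com[t]/(t^d)\subset\Au$. Let $\gamma_D\colon\li\times D\to\Sn$ be the restriction of the pencil $\gamma$, and consider the finite-dimensional vector space
\[
J=H^0\bigl(\li\times D,\ \gamma_D^*\Ol(m,m)\bigr)^{\oplus r}.
\]
The next lemma is the central point of the paper.

\begin{lemma}\label{lmJet}
With every framed family $(\F,\Theta)$ over $S$ one can associate a morphism
\[
\varepsilon\colon\Gamma(\F)\longrightarrow J\otimes\Ol_S
\]
which is an isomorphism onto a subbundle, in a way compatible with base change and with isomorphisms of framed families.
\end{lemma}
\begin{proof}
Let $\G=(\gamma_D\times\id_S)^*\F$. This is a vector bundle on $\li\times(D\times S)$, by Corollary~\ref{corOpen}. Over a point $(0,s)$ of $D\times S$ it restricts to $\F_s|_{\li}$, which is trivial. By (P2), the restriction of $\G$ to $\{o\}\times D\times S$ is the pullback of $\F|_{\{o\}\times S}$, so $\Theta$ trivializes it. By Lemma~\ref{lmLine}, with $T=D\times S$, this trivialization extends uniquely to an isomorphism
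\begin{equation}\label{eqTriv}
\G\simeq\Ol^{\oplus r}_{\li\times D\times S}.
\end{equation}
Define $\varepsilon$ by pulling back sections of $\F(m,m)$ along $\gamma_D\times\id_S$ and applying \eqref{eqTriv}. The uniqueness of \eqref{eqTriv} gives both compatibilities.

It remains to see that $\varepsilon$ is injective on every fibre. We may thus assume that $S$ is a point and that $\F=\E$ is a single sheaf. Let $e\in H^0(\E(m,m))$ satisfy $\gamma_D^*e=0$. By (P3), $e$ vanishes to order at least $d$ along $\li\setminus\{o\}$. It does so along all of $\li$, because $\E$ is locally free there and $\Sn$ is smooth. Thus $e$ comes from $H^0(\E(m-d,m))$. This group is zero by Lemma~\ref{lmVan}, since $n(m-d)+m=m-n(m+1)<0$.
\end{proof}

\begin{cor}\label{corRigid}
A framed family has no automorphism other than the identity.
\end{cor}
\begin{proof}
An automorphism $\Lambda$ satisfies $\varepsilon\circ\Gamma(\Lambda)=\varepsilon$. So it acts trivially on $\Gamma(\F)$, which generates $\F(m,m)$.
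\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFine}]
Let $\Gr$ be the Grassmannian of $N$-dimensional subspaces of $J$, with tautological subbundle $\mathcal R$. Apply (S4) to the sheaf $\Ol(-m,-m)\boxtimes\mathcal R$ on $\Sn\times\Gr$, with the Hilbert polynomial determined by \eqref{eqCh}. By Corollary~\ref{corOpen}, the quotients of type $\vec k$ form an open subscheme $Q$ of this projective scheme. Let $\widetilde Q\to Q$ be the frame bundle of the restriction of the universal quotient to $\{o\}\times Q$. It is affine over $Q$, hence quasi-projective. By construction and Corollary~\ref{corOpen}, an $S$-point of $\widetilde Q$ is an isomorphism class of data $(\F,\Theta,\B,u)$, where
\begin{itemize}
\item $(\F,\Theta)$ is a framed family of type $\vec k$ over $S$;
\item $\B$ is a subbundle of $J\otimes\Ol_S$ of rank $N$, with inclusion $\iota$;
\item $u\colon\B\to\Gamma(\F)$ is a morphism whose adjoint $\pr^*\B\to\F(m,m)$ is surjective.
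\end{itemize}
Let $\M\subseteq\widetilde Q$ be the closed subscheme defined by the equation
\begin{equation}\label{eqM}
\varepsilon\circ u=\iota
\end{equation}
between morphisms of vector bundles on $\widetilde Q$. Since $\varepsilon$ commutes with base change, the $S$-points of $\M$ are the classes of data which satisfy \eqref{eqM}.

We claim that each framed family $(\F,\Theta)$ is completed to such data by exactly one pair $(\B,u)$. Equation \eqref{eqM} forces $u$ to be injective on fibres, hence invertible, since both bundles have rank $N$. So necessarily $\B=\im\varepsilon$ and $u=\varepsilon^{-1}$. Conversely this pair is allowed: $\im\varepsilon$ is a subbundle by Lemma~\ref{lmJet}, and $\Gamma(\F)$ generates $\F(m,m)$. This proves the claim. As $\varepsilon$ is compatible with isomorphisms, forgetting $(\B,u)$ is a bijection from $\M(S)$ to the set of isomorphism classes of framed families over $S$, and it is natural in $S$.
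\end{proof}

The points of $\M$ are thus the elements of $\Mk$. The universal family is the restriction to $\Sn\times\M$ of the universal quotient, with its tautological framing.

\section{The moduli space $\Mk$ as a quotient}

By Theorem~\ref{thmFine}, the tautological framed family over $\Pk$ defines a morphism $\pi\colon\Pk\to\M$. It is $\Gk$-invariant, because the map $\Lambda_g$ in \eqref{eqAction} is an isomorphism of framed families.

\begin{thm}\label{thmQuot}
The morphism $\pi$ is a principal $\Gk$-bundle, locally trivial in the Zariski topology.
\end{thm}
\begin{proof}
Apply Proposition~\ref{propMonad} to the universal family. Every point of $\M$ has a neighbourhood $U$ over which this family is the cohomology of a monad \eqref{eqMonad}. Together with the universal framing, the monad defines a section $\eta\colon U\to\Pk$ of $\pi$.

Let $S$ be affine, and take two $S$-points of $\Pk$ with the same image in $\M$. Their framed families are isomorphic. The isomorphism is unique by Corollary~\ref{corRigid}, and it comes from a unique isomorphism of monads by Lemma~\ref{lmLift}. In other words, exactly one element of $\Gk(S)$ carries the first point to the second. The equivariant morphism
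\[
\Gk\times U\longrightarrow\pi^{-1}(U),\qquad(g,x)\longmapsto g\cdot\eta(x),
\]
is therefore bijective on $S$-points for every affine $S$, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The criterion for nonemptiness is Corollary~\ref{corNonempty}. By Theorem~\ref{thmFine}, $\M$ is a quasi-projective fine moduli space whose set of points is $\Mk$. By Theorem~\ref{thmQuot}, it is the geometric quotient $\Pk/\Gk$, and it is covered by open sets $U$ such that $\Gk\times U$ is open in $\Pk$. Since $\Pk$ is smooth, so is $\M$, and by \eqref{eqDim} it has pure dimension $2rc+(r-1)na^2$.
\end{proof}

We end with two complements, which are not used above.

\begin{rem}
By Lemma~\ref{lmLift}, the local monads of the universal family are canonically isomorphic on overlaps. They glue to a monad on $\Sn\times\M$ whose cohomology is the universal family. This recovers the existence of a universal monad, also proved in \cite{BBR}.
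\end{rem}

\begin{rem}\label{remIrr}
In \cite{BBR} the irreducibility of $\M$ is a corollary of the main theorem and of a connectedness result quoted from instanton counting. One may also argue as follows. For $r\ge2$, Walter \cite[Prop.~2]{Wa} proved that the stack of torsion-free sheaves on $\Sn$ with given rank and Chern classes and with $\Ext^2(\E,\E(0,-1))=0$ is irreducible. By Lemma~\ref{lmVan} and Corollary~\ref{corOpen}, the sheaves of type $\vec k$ form an open substack of it. The scheme $\M$ is a principal $\GL(r)$-bundle over this substack, so it is irreducible. For $r=1$, the sheaves of type $\vec k$ are the ideals of the subschemes of length $c$ of $\Sn\setminus\li$, and all framings of such an ideal are isomorphic. So $\M$ is the image of the Hilbert scheme of $c$ points of a smooth connected surface, which is irreducible \cite{Fo}.
\end{rem}

\end{document}
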